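\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\f}{\varphi}
\newcommand{\Osc}{\operatorname{Osc}}

\begin{document}

\title[Green's functions in K\"ahler families]{Green's functions in K\"ahler families: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedj and T\^o proved uniform bounds for the Green's functions of K\"ahler metrics with $L^p$ volume density, in families where both the cohomology class and the complex structure may degenerate. We give a short proof of their theorem. It uses a single Monge-Amp\`ere equation, of Aubin-Yau type, and needs neither Ko\l odziej's $L^\infty$ estimate nor an iteration.
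\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A K\"ahler form $\omega$ on a compact connected complex manifold $X$ of dimension $n$ determines a probability measure and a normalized Laplacian,
$$
\mu=\frac{\omega^n}{V_\omega},
\qquad
Lu=\frac{dd^c u\wedge\omega^{n-1}}{\omega^n},
\qquad\text{where } V_\omega=\int_X\omega^n .
$$
Its Green's function with pole $x\in X$ is the solution $G_x=G_x^\omega$ of
$$
\frac{1}{V_\omega}(\omega+dd^cG_x)\wedge\omega^{n-1}=\delta_x,
\qquad \int_X G_x\,d\mu=0 .
$$

Guo, Phong, Song and Sturm \cite{GPS22,GPSS22} discovered that $G_x$ can be estimated without any curvature bound, by comparison with auxiliary Monge-Amp\`ere equations (a technique that goes back to \cite{CC21}). The results of \cite{GPSS22} require a pointwise lower bound on the volume density. This hypothesis was removed in \cite{GT} and \cite{GPSS24}, and for the diameter bound in \cite{V24}. Guedj and T\^o \cite{GT} also let the complex structure vary. The purpose of this note is to give a simpler proof of their main theorem.

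\smallskip

We work in the setting of \cite{GT}. The map $\pi:\mathcal X\to 2\D$ is a proper holomorphic surjection from a reduced irreducible complex space to the disk of radius $2$. Its fibers $X_t$, taken with their natural complex space structure, are connected K\"ahler manifolds of dimension $n$ for $t\neq0$. The fiber $X_0$ is reduced and irreducible, and may be singular. A smooth form $\beta$ on $\mathcal X$ is given, whose restrictions $\beta_t$ to the fibers are K\"ahler, with volumes $V_{\beta_t}$ bounded above and below by positive constants. We put $dV_{X_t}=\beta_t^n/V_{\beta_t}$.

Given $p>1$ and $A,B>0$, a relative K\"ahler form $\omega$ on $\mathcal X\setminus X_0$ belongs to $\mathcal K(\mathcal X,p,A,B)$ if, for every $t\in\D^*$,
$$
\{\omega_t\}\le A\{\beta_t\}
\quad\text{and}\quad
\int_{X_t}f_t^p\,dV_{X_t}\le B,
\quad\text{where } \mu_t:=\frac{\omega_t^n}{V_{\omega_t}}=f_t\,dV_{X_t}.
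$$
The pair $(\mathcal X,\beta)$ is fixed throughout, and constants may depend on it.

\begin{thmA}[Guedj-T\^o]
Let $0<r<\frac{n}{n-1}$ and $0<s<\frac{2n}{2n-1}$. The following bounds hold for every $\omega\in\mathcal K(\mathcal X,p,A,B)$, $t\in\D^*$ and $x\in X_t$:
\begin{enumerate}
\item $\sup_{X_t}G_x^{\omega_t}\le C_0(n,p,A,B)$;
\smallskip
\item $\int_{X_t}|G_x^{\omega_t}|^r\,d\mu_t\le C_1(n,p,r,A,B)$;
\smallskip
\item $\int_{X_t}|\nabla G_x^{\omega_t}|_{\omega_t}^s\,d\mu_t\le C_2(n,p,s,A,B)$.
\end{enumerate}
\end{thmA}

Its main geometric consequence is recalled in Section \ref{sec:geom}.

\begin{thmB}[Guedj-T\^o]
Let $0<\delta<1$. There are $c,C>0$, depending only on $n,p,\delta,A,B$, such that for every $\omega\in\mathcal K(\mathcal X,p,A,B)$, $t\in\D^*$, $x\in X_t$ and $R>0$,
$$
\operatorname{diam}(X_t,\omega_t)\le C
\quad\text{and}\quad
\mu_t\big(B_{\omega_t}(x,R)\big)\ge c\min(1,R^{2n+\delta}).
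$$
\end{thmB}

The proof of Theorem A in \cite{GT} has three stages: a mean value inequality, a bound for functions with bounded Laplacian, and an induction on the exponent $r$. Each stage has its own auxiliary Monge-Amp\`ere equation. Each also invokes Ko\l odziej's $L^\infty$ estimate \cite{Kol98}, in a version valid for degenerating classes and families \cite{DGG23}. A shorter second stage is given in \cite{GPSS24}. W.~Zhang and Y.~Zhang \cite{ZZ25} avoid the induction and sharpen (2) and (3), but they take the outcome of the first two stages and the $L^\infty$ estimate as inputs. (Endpoint estimates under an entropy bound are obtained in \cite{ZZ26}; we do not pursue these.)

We replace the three stages by one inequality of Alexandrov-Bakelman-Pucci type. If $q>n$ and $m$ is a median of a smooth function $u$, then
\begin{equation}\tag{$*$}
\max_X u\le m+C\,\|(Lu)_-\|_{L^q(\mu)} .
\end{equation}
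The median is the convenient normalization because it serves for $u$ and $-u$ at once. Thus $(*)$ bounds the oscillation of $u$ by $\|Lu\|_{L^q}$, and duality gives (2) for the whole range of $r$. Applying $(*)$ to a truncation of $G_x$ then gives (1).

To prove $(*)$ we first obtain an $L^k$ version of it from the Aubin-Yau equation (Lemma \ref{lem:Lk}). We then apply that version once, to $1/(T-u)$ for a suitable constant $T$. The only uniform input is the classical one: normalized $\beta_t$-plurisubharmonic functions are bounded in every $L^k$. This known fact does not involve $\omega$, and we include a proof in the Appendix.

\smallskip

Several ingredients are borrowed. The equation of Lemma \ref{lem:Lk} is a smooth substitute for a plurisubharmonic envelope, as in \cite{Ber19}. Its comparison with the Laplace equation is a variant of \cite[Proposition 1.4]{GT}. Deducing a sup bound from $L^k$ bounds by a change of the unknown function is an idea of Guedj and Lu \cite{GL21}, who use envelopes and a weight built from the distribution function to bound Monge-Amp\`ere potentials. A set of at most half the volume also plays a role in \cite{GPSS24}. The duality step is classical, and the deductions of (3) from (2) and of Theorem B from (3) follow \cite{GPSS22}. Our contribution is the direct proof of $(*)$ and the resulting route to Theorem A.

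\section{Uniform integrability of potentials}

\subsection{Laplace and Monge-Amp\`ere equations}

Let $(X,\omega)$ be a compact connected K\"ahler manifold. We write $\|\cdot\|_k$ for the norm of $L^k(\mu)$, and we set $\bar u=\int_Xu\,d\mu$ and $u_\pm=\max(\pm u,0)$. For smooth $u:X\to\R$ and $\chi:\R\to\R$ we have
\begin{equation}\label{eq:chain}
L(\chi\circ u)=\chi'(u)\,Lu+c_n\,\chi''(u)\,|\nabla u|^2,
\end{equation}
with a dimensional constant $c_n>0$. The Green's function is smooth on $X\setminus\{x\}$, where $LG_x=-1$. It tends to $-\infty$ at $x$ and belongs to $W^{1,1}(X)$. For smooth $u$, Green's formula reads
\begin{equation}\label{eq:green}
u(x)-\bar u=\int_XG_x\,Lu\,d\mu=-c_n\int_X\langle\nabla G_x,\nabla u\rangle\,d\mu .
\end{equation}

A smooth function $\f$ is \emph{$\omega$-psh} if $\omega+dd^c\f\ge0$. The arithmetic-geometric mean inequality then gives
\begin{equation}\label{eq:amgm}
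\left(\frac{(\omega+dd^c\f)^n}{\omega^n}\right)^{1/n}\le 1+L\f .
\end{equation}
We shall use the following existence theorem, with no estimate on the solution.

\begin{theorem}[Aubin \cite{Aub78}, Yau \cite{Yau78}]\label{thm:AY}
For every smooth $F:X\to\R$ there is a smooth $\omega$-psh function $\f$ such that $(\omega+dd^c\f)^n=e^{\f+F}\omega^n$.
\end{theorem}

\subsection{K\"ahler families}

We return to the family of the Introduction.

\begin{theorem}\label{thm:family}
For each $k\ge1$ there is $N_k=N_k(\mathcal X,\beta)$ such that
$\int_{X_t}|\psi|^k\,dV_{X_t}\le N_k$
for all $t\in\D^*$ and all smooth $\beta_t$-psh functions $\psi$ on $X_t$ with $\max\psi=0$.
\end{theorem}

This is a weak form of the uniform Skoda estimate that \cite{GT} quotes from \cite[Theorem 2.9]{DGG23} and \cite[Corollary 4.8]{Ou22}. It is proved in the Appendix.

As in \cite{GT}, the condition $\{\omega_t\}\le A\{\beta_t\}$ means that $\{\omega_t\}$ contains a smooth form $\theta\le A\beta_t$. If one only asks that $A\{\beta_t\}-\{\omega_t\}$ be nef, it suffices to replace $A$ by $A+1$ below.

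\begin{lem}\label{lem:moments}
For each $k\ge1$ there is $S_k=S_k(n,p,A,B)>0$ with the following property. If $\omega\in\mathcal K(\mathcal X,p,A,B)$ and $t\in\D^*$, then on $(X_t,\omega_t)$
\begin{equation}\label{eq:S}
\|\f-\bar\f\|_k\le S_k
\quad\text{for every smooth $\omega_t$-psh function $\f$.}
\end{equation}
\end{lem}

\begin{proof}
Write $\omega_t=\theta+dd^c\rho$ with $\theta\le A\beta_t$. Both $\rho+\f$ and $\rho$ are $A\beta_t$-psh. Hence $\f=a+A(\psi_1-\psi_2)$, where $a$ is a constant and the $\psi_i$ are smooth $\beta_t$-psh functions with maximum $0$. With $p'=p/(p-1)$, H\"older's inequality and Theorem \ref{thm:family} give
$$
\|\psi_i\|_k^k=\int_{X_t}|\psi_i|^kf_t\,dV_{X_t}\le B^{1/p}N_{kp'}^{1/p'} .
$$
We conclude by noting that $\|\f-\bar\f\|_k\le2\|\f-a\|_k$.
\end{proof}

\section{Green's functions}

From now on we work on one fiber and drop the index $t$. The only property of $(X,\omega)$ that we use is \eqref{eq:S}.

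\subsection{Bounding functions from above}

\begin{lem}\label{lem:Lk}
Let $k\ge1$ and $K_k=8n(2+7S_k)$. If $w$ is smooth and $\mu(w\le0)\ge\frac12$, then
$$
\|w_+\|_k\le K_k\,\|(Lw)_-\|_n .
$$
\end{lem}

\begin{proof}
By homogeneity it is enough to show that $\|w_+\|_k\le2+7S_k$ when $\|(Lw)_-\|_n\le\frac1{8n}$. In that case $\|1+(Lw)_-\|_n^n\le e^{1/8}<\frac54$, so we can choose a smooth function $g$ with
$$
g\ge\big(1+(Lw)_-\big)^n\ge1
\qquad\text{and}\qquad
\int_Xg\,d\mu\le\frac54 .
$$
Theorem \ref{thm:AY} provides a smooth $\omega$-psh function $\f$ such that
$$
(\omega+dd^c\f)^n=e^{\sigma}g\,\omega^n,
\qquad\text{where }\sigma=\f+w .
$$
At a maximum point of $\sigma$ we have $L\f\le-Lw$, so \eqref{eq:amgm} gives
$$
(e^\sigma g)^{1/n}\le1+L\f\le1-Lw\le g^{1/n}
$$
at that point. Therefore $\sigma\le0$ on $X$, that is, $w\le-\f$.

It remains to bound $\bar\f$ from below. Integrating the equation gives $\int_Xe^\sigma g\,d\mu=1$, hence
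$$
\int_X(1-e^\sigma)\,d\mu\le\int_X(1-e^\sigma)\,g\,d\mu\le\frac14 .
$$
By Markov's inequality and \eqref{eq:S},
$$
\mu(\sigma\le-2)\le\frac{1}{4(1-e^{-2})}<\frac13
\qquad\text{and}\qquad
\mu(\f>\bar\f+6S_k)\le\frac16 .
$$
These two sets cannot cover $\{w\le0\}$. At a point of $\{w\le 0\}$ outside both, we find $\bar\f+6S_k\ge\f=\sigma-w>-2$. Thus, on all of $X$,
$$
w\le-\f\le|\f-\bar\f|+2+6S_k ,
$$
and \eqref{eq:S} gives $\|w_+\|_k\le 2+7S_k$.
\end{proof}

We can now prove $(*)$.

\begin{prop}\label{prop:ABP}
Let $q>n$, define $k$ by $\frac2k+\frac1q=\frac1n$, and put $K=K_k$. If $u$ is smooth and $m\in\R$ satisfies $\mu(u\le m)\ge\frac12$, then
$$
\max_Xu\le m+4K\,\|(Lu)_-\|_q .
$$
\end{prop}

\begin{proof}
By translation and homogeneity we may assume that $m=0$, $\|(Lu)_-\|_q\le1$ and $\max u>0$. We must show that $\max u\le4K$.

The function $T\mapsto\|(T-u)^{-1}\|_k$ is continuous on $(\max u,\infty)$ and tends to $0$ as $T\to\infty$. It tends to $\infty$ as $T\downarrow\max u$: indeed $\max u-u=O(d(x_0,\cdot))$ at a maximum point $x_0$, and $k>2n=\dim_\R X$. So we can fix $T>\max u$ such that
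$$
h=\frac{1}{T-u}\qquad\text{satisfies}\qquad\|h\|_k=\frac1{2K}.
$$
The function $w=h-\frac1T$ has the same sign as $u$, and $Lw\ge h^2Lu$ by \eqref{eq:chain}. H\"older's inequality gives $\|(Lw)_-\|_n\le\|h\|_k^2$. By Lemma \ref{lem:Lk},
$$
\frac1{2K}=\|h\|_k\le\|w_+\|_k+\frac1T\le K\|h\|_k^2+\frac1T=\frac1{4K}+\frac1T .
$$
Hence $\max u<T\le4K$.
\end{proof}

\subsection{Proof of Theorem A}

We prove (2) first, then (1) and (3).

\medskip

\noindent{\it Step 1: the $L^r$ bound.}
Since $\mu$ is a probability measure, we may assume that $1<r<\frac n{n-1}$. The conjugate exponent $q$ of $r$ is then larger than $n$. Let $K$ be the corresponding constant in Proposition \ref{prop:ABP}.

Given a smooth function $\xi$, solve $Lu=\xi-\bar\xi$. Let $m$ be a median of $u$, so that both $\{u\le m\}$ and $\{u\ge m\}$ have measure at least $\frac12$. Proposition \ref{prop:ABP} applies to $(u,m)$ and to $(-u,-m)$, and gives
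$$
\Osc_Xu\le8K\|\xi-\bar\xi\|_q\le16K\|\xi\|_q .
$$
As $G_x$ has mean zero, \eqref{eq:green} yields
$$
\Big|\int_XG_x\,\xi\,d\mu\Big|=|u(x)-\bar u|\le16K\|\xi\|_q .
$$
By duality $\|G_x\|_r\le16K$, which proves (2).

\medskip

\noindent{\it Step 2: the upper bound.}
For a smooth function $\eta\ge0$ with compact support in $\R$, set $\chi(a)=\int_\R(a-b)_+\,\eta(b)\,db$. Then $\chi''=\eta$ and $0\le\chi'\le\int_\R\eta$, and $\chi$ vanishes near $-\infty$. So $u=\chi(G_x)$ vanishes near $x$ and is smooth on $X$. By \eqref{eq:chain},
\begin{equation}\label{eq:trunc}
Lu\ \ge\ c_n\,\eta(G_x)\,|\nabla G_x|^2-\int_\R\eta .
\end{equation}

Take $\eta$ with integral $1$ and support in $[-1,0]$. Then $Lu\ge-1$ and $(G_x)_+\le u\le|G_x|+1$. By Markov's inequality, $m=2(\|G_x\|_1+1)$ satisfies $\mu(u\le m)\ge\frac12$. Proposition \ref{prop:ABP} with $q=2n$, for which $k=4n$, now gives
$$
\sup_XG_x\le\max_Xu\le2\|G_x\|_1+2+4K_{4n}.
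$$
Together with Step 1, this proves (1).

\medskip

\noindent{\it Step 3: the gradient bound.}
Integrating \eqref{eq:trunc} over $X$, we obtain
$$
c_n\int_X\eta(G_x)\,|\nabla G_x|^2\,d\mu\le\int_\R\eta .
$$
By monotone convergence this also holds for $\eta(a)=(1+|a|)^{-1-\varepsilon}$ with $\varepsilon>0$, whose integral is $2/\varepsilon$. The condition $s<\frac{2n}{2n-1}$ gives $s<2$ and $\frac s{2-s}<\frac n{n-1}$. We can therefore fix $\varepsilon$ so that $r:=(1+\varepsilon)\frac s{2-s}<\frac n{n-1}$. By H\"older's inequality,
$$
\int_X|\nabla G_x|^s\,d\mu
\le\Big(\frac{2}{c_n\varepsilon}\Big)^{s/2}
\Big(\int_X(1+|G_x|)^r\,d\mu\Big)^{1-s/2}.
$$
Thus (3) follows from (2). \qed

\section{Geometric applications}\label{sec:geom}

\begin{proof}[Proof of Theorem B]
The conjugate exponent $s$ of $2n+\delta$ is less than $\frac{2n}{2n-1}$. By approximation, the gradient form of \eqref{eq:green} holds for Lipschitz functions $u$. H\"older's inequality and Theorem A(3) then give
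$$
\Osc_Xu\le C\,\|\nabla u\|_{2n+\delta}.
$$
The choice $u=d_\omega(x,\cdot)$ bounds the diameter by $C$. Next, suppose that $B_\omega(x,R)\ne X$, the other case being trivial. The function $u=\min(d_\omega(x,\cdot),R)$ has oscillation $R$, and $|\nabla u|\le\mathbf 1_{B_\omega(x,R)}$ almost everywhere. Hence $R\le C\,\mu(B_\omega(x,R))^{1/(2n+\delta)}$.
\end{proof}

Gromov-Hausdorff precompactness, the Sobolev inequality, and the applications to the K\"ahler-Ricci flow and to canonical metrics are deduced from these estimates in \cite{GT}.

\appendix

\section{Integrability in families}

We prove Theorem \ref{thm:family} by projecting the fibers to $\C^n$, a standard device (compare \cite[Section 2]{DGG23}). We use the following compactness property of psh functions \cite[Chapter 1]{GZ17}.

\begin{itemize}
\item[(H)] Let $v_j\le0$ be psh functions on a ball $\BB\subset\C^n$. If $\sup_Ev_j$ is bounded below for some compact set $E\subset\BB$, then $(v_j)$ is bounded in $L^k_{\rm loc}(\BB)$ for every finite $k$.
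\end{itemize}

Let $t_j\in\D^*$, and let $\psi_j$ be smooth $\beta_{t_j}$-psh functions on $X_j:=X_{t_j}$ with $\max\psi_j=0$. Since the volumes $V_{\beta_t}$ are bounded below, it suffices to bound $\int_{X_j}|\psi_j|^k\beta_{t_j}^n$ along a subsequence. As $\pi$ is proper, we may assume that $t_j\to\tau\in\overline\D$ and that maximum points $y_j$ of $\psi_j$ converge to a point $y_\infty$ of $Y:=X_\tau$. The fiber $Y$ is reduced and irreducible, of dimension $n$. Hence $Y_{\rm reg}$ is connected, and near each of its points $\mathcal X$ is smooth and $\pi$ is a submersion.

\medskip

\noindent{\it Local projections.}
Fix $y\in Y$ and embed a neighborhood of $y$ in $\mathcal X$ into $\C^N$, with $y=0$. For generic linear coordinates $z$, the point $y$ is isolated in $Y\cap\ker P$ for every coordinate projection $P:\C^N\to\C^n$. After shrinking the neighborhood, we have $|z|<1$ and $\beta_t\le c\,dd^c|z|^2$ on it for some constant $c$. There the function
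$$
v_j=\psi_j+c(|z|^2-1)
$$
is psh on $X_j$, and $\psi_j-c\le v_j\le\psi_j\le0$.

Fix $P$. Since $y$ is isolated in its fiber under $(P,\pi)$, this map restricts to a proper finite map $U\to\BB\times D$. Here $U$ is a neighborhood of $y$, $\BB$ is a ball centered at $0$, and $D$ is a disk centered at $\tau$ (see \cite[Chapter 1]{Chi89}). For large $j$, the map $P:U\cap X_j\to\BB$ is a branched covering. Let $M_j(\zeta)$ be the maximum of $v_j$ on the fiber over $\zeta$, and let $\Sigma_j(\zeta)$ be its sum over this fiber, with multiplicities. These functions are continuous and nonpositive. They are psh off the branch locus, hence on $\BB$.

The analytic set $P(U\cap Y_{\rm sing})$ has dimension less than $n$, so it misses some closed ball $\BB'\subset\BB$. Put $E_j=U\cap X_j\cap P^{-1}(\BB')$. By properness, for large $j$ the set $E_j$ lies in any given neighborhood of the compact set $U\cap Y\cap P^{-1}(\BB')\subset Y_{\rm reg}$.

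\medskip

\noindent{\it Step 1: a lower bound near a regular point.}
Apply the construction at $y=y_\infty$. We have $M_j(P(y_j))\ge-c$ and $P(y_j)\to0$. By (H), the $M_j$ are bounded in $L^1(\BB')$, so $\max_{\BB'}M_j$ is bounded below. This yields points $x_j\in E_j$ with $\psi_j(x_j)$ bounded below. Passing to a subsequence, we may assume that $x_j$ converges to a point of $Y_{\rm reg}$.

\medskip

\noindent{\it Step 2: $L^1$ bounds near the regular locus.}
Cover $Y_{\rm reg}$ by relatively compact product charts $(\zeta,\pi)$ of $\mathcal X$, with $\zeta$ ranging over the unit ball. In each chart, $\psi_j(\zeta,t_j)+c'(|\zeta|^2-1)$ is psh and nonpositive for some $c'$ independent of $j$. Consider the set of points of $Y_{\rm reg}$ having a neighborhood $W\subset\mathcal X$ such that the $L^1$ norms of $\psi_j$ on $W\cap X_j$ are bounded. By Step 1 and (H), this set is nonempty. By (H) again, it contains every coordinate ball that it meets. Since $Y_{\rm reg}$ is connected, it is all of $Y_{\rm reg}$.

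\medskip

\noindent{\it Step 3: $L^k$ bounds near every point.}
Let $y\in Y$ be arbitrary, and let $\lambda$ be the Euclidean volume form of $\C^n$. By Step 2, the integrals
$$
\int_{\BB'}|\Sigma_j|\,\lambda=\int_{E_j}|v_j|\,P^*\lambda
$$
are bounded. So (H) bounds $\Sigma_j$ in $L^k(\frac12\BB)$. All the terms of the sum $\Sigma_j$ have the same sign, and $|\psi_j|\le|v_j|$. Therefore
$$
\int_{U\cap X_j\cap P^{-1}(\frac12\BB)}|\psi_j|^k\,P^*\lambda
\le\int_{\frac12\BB}|\Sigma_j|^k\,\lambda
$$
is bounded. On $X_j$ we have $\beta_{t_j}^n\le c^n(dd^c|z|^2)^n$, and the right side is a constant multiple of $\sum_PP^*\lambda$. Hence $\int_{W\cap X_j}|\psi_j|^k\beta_{t_j}^n$ is bounded for some neighborhood $W$ of $y$. Finitely many such neighborhoods cover $Y$, and they cover $X_j$ for large $j$. \qed

\end{document}
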